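# Leader-Follower Flocking for Lagrange Networks of Unlimited Size with Bounded Inputs and Sampled Positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies leader-follower flocking of uncertain Lagrange systems when the number of followers is unlimited and the resources of each are fixed. Inputs are bounded, the neighbors' positions are sampled and noisy, there is no communication, and only a bound on the leader's speed is known. We give one local algorithm that works from every connected and separated initial configuration. It maintains connectivity, avoids collisions, and makes each follower reproduce the leader's velocity with a delay. The admissible speed, the tolerated noise, the safety distance and the memory depend neither on the number of agents nor on the graph. The settling time and the radius of the flock are at most proportional to the initial depth of the graph. With exact measurements, the velocity errors vanish whenever the leader's acceleration tends to zero. For point masses and a fixed relative initial margin, the admissible speed is within a constant factor of the best that any algorithm can attain with a single follower.

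## 1 Introduction

Flocking is the motion of a group whose members stay together, avoid collisions and match velocities using local information. When Reynolds [1] formulated these rules, he observed that natural flocks show no upper limit on their size, although each animal has fixed abilities. This suggests a basic control problem. Can one leader lead arbitrarily many followers, at a speed that does not deteriorate with their number, if each has a fixed actuator and a fixed sensor?

For integrator agents, flocking is analyzed in [2,3] and, with a leader seen by only some followers, in [4,5]. Ghapani, Mei, Ren and Song [6] treat uncertain Lagrange systems and a leader with varying velocity. Their gain condition involves the smallest eigenvalue of the leader-follower topology matrix, which tends to zero as a separated flock grows. Their adaptive version removes the need to know this eigenvalue, but gives no size-independent bound on the gains or the inputs. In these works the neighbors are sensed continuously, and safety is derived from the energy of the whole group. Ref. [7] allows bounded inputs for Lagrange networks, without a leader or collision avoidance, provided that the total initial energy is below the barrier of one link.

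The effect of size has mainly been studied on fixed graphs. Limitations of linear feedback are established in [8,9]. Size-independent guarantees are obtained for linear formations in [10], for platoons on a line in [11], and for relay chains in [12]. They do not cover collisions between agents that are far apart in the graph but meet in space. The input-constrained design in [13] supports only chains of bounded length. Ref. [14] keeps a swarm connected while dropping links, and illustrates leader following by simulation.

In this paper we answer the question affirmatively. We first treat initial graphs without long detours, and then arbitrary connected configurations. The contributions are the following.

1. To our knowledge, Theorem 3.4 is the first result that gives collision avoidance, connectivity and velocity tracking from every connected, separated configuration with all resources and margins independent of the number of agents.
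2. The followers need no model beyond a few bounds, no relative velocities and no messages. They need not recognize the leader. Measurement errors do not accumulate along the network.
3. Theorem 3.8 shows that the admissible speed and the settling time have the optimal order. It also shows that the usual action-reaction couplings cannot give the same guarantees with bounded link forces.

Several ingredients are known. Copying a predecessor's trajectory with a shift in time and space is Newell's car-following rule [15], and delayed path following is also used in [16]. Motion along a common axis is used to gather robots with limited visibility in [17,18]. The tracking loop is a standard sliding-mode design [19], and rounding to stop the spread of errors is the principle of a digital repeater. The new element is the attachment mechanism of Section 3.3, which makes the delay of an agent a function of its location while the network stays connected.

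*Notations:* $\|\cdot\|$ is the Euclidean norm or the induced matrix norm. The first two coordinate vectors of $\mathbb R^p$, $p\ge2$, are $e_1$ and $e_2$. The *height* of $x$ is $e_1^Tx$.

## 2 Background

### 2.1 Lagrange Dynamics

The leader is agent $0$. The followers $1,\dots,n$ have positions $q_i\in\mathbb R^p$ and obey
$$M_i(q_i)\ddot q_i+C_i(q_i,\dot q_i)\dot q_i+g_i(q_i)=u_i+\xi_i(t),\qquad \|u_i\|\le U. \tag{1}$$
Here $M_i$ is symmetric and continuously differentiable, $C_i$ and $g_i$ are continuous, and $\xi_i$ is a measurable disturbance. We assume the following.

- (P1) $k_mI\le M_i\le k_MI$ with $k_m>0$, $\ \|C_i(q,x)\|\le k_C(1+\|x\|)$, and $\|g_i(q)\|+\|\xi_i(t)\|\le k_g<U$.
- (P2) $\dot M_i-2C_i$ is skew symmetric.

The controllers use only $U$ and the constants in (P1).

### 2.2 Graph Theory

Agent $j$ is a neighbor of follower $i$ if $\|q_i-q_j\|<R$. This defines the proximity graph, which is *connected* if the leader has a path to every follower.

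**Assumption 2.1.** The followers share a coordinate frame and a clock, and each knows its own position and velocity. At multiples of a sampling period $\tau>0$, follower $i$ measures $q_j-q_i$ for each neighbor $j$, with an error of norm at most $\delta$. It can match successive measurements of the same neighbor.

**Assumption 2.2.** For some $\rho\in(0,R/2]$, all initial distances between agents are at least $\rho$, and the graph $G_\rho$ joining the pairs with $\|q_i(0)-q_j(0)\|\le R-\rho$ is connected. Moreover, $q_0$ is continuously differentiable, $\|\dot q_0(t)\|\le V$ for all $t$, and $\|\dot q_i(0)\|\le V$ for all $i$.

Every connected, collision-free configuration satisfies the conditions on positions for some $\rho$. Let $\operatorname{dist}(i,j)$ be the hop distance in $G_\rho$, and let $D=\max_i\operatorname{dist}(0,i)$ be the *depth*. The followers know neither $n$ nor $D$.

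## 3 Main Results

### 3.1 Reduction to waypoints

Put $h=\rho/16$, and let $T$ be a multiple of $\tau$ such that
$$k_g+2k_M\frac{\rho}{T^2}+k_C\Big(1+\frac\rho T\Big)\frac\rho T\le U. \tag{2}$$
Such a $T$ exists because $k_g<U$. Each algorithm below specifies two lengths $s$ and $v$ with $0<2v\le s\le h$. The admissible speed $V$, a resolution $\eta$ and the noise level $\delta$ then satisfy
$$V=\frac v{2T},\qquad 0\le\eta\le\frac{v}{4\sqrt p},\qquad \delta=\frac\eta5. \tag{3}$$
If $\eta>0$, we require $s/\eta$ to be an integer, and $[x]$ denotes a nearest point of the grid $\eta\mathbb Z^p$. If $\eta=0$, the grid is $\mathbb R^p$ and $[x]=x$.

*Round* $k\ge-1$ is the interval $[t_k,t_{k+1}]$, where $t_k=(k+1)T$. At time $t_k$, follower $i$ chooses a grid *waypoint* $z_i(k+1)$. Its *step* is $w_i(k)=z_i(k+1)-z_i(k)$. The initial values are $z_i(-1)=q_i(0)$, $z_i(0)=[q_i(0)]$ and $w_i(-2)=T\dot q_i(0)$. For the leader we write $z_0(k)=q_0(t_k)$, so its steps have length at most $v/2$.

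With $\beta(\sigma)=\sigma(1-\sigma)^2$ for $\sigma\in[0,1]$, the control law is
$$r_i(t_k+\sigma T)=z_i(k)+(\sigma-\beta(\sigma))\,w_i(k)+\beta(\sigma)\,w_i(k-1), \tag{4}$$
$$\zeta_i=\dot q_i-\dot r_i+\frac{q_i-r_i}{T},\qquad u_i=-\frac{U\zeta_i}{\max\{\|\zeta_i\|,\varepsilon\}},\qquad \varepsilon=\frac\delta T\sqrt{\frac{k_m}{k_M}}. \tag{5}$$
The input bound holds by construction. The input is continuous if $\eta>0$. If $\eta=0$, solutions are taken in the Filippov sense [20], and our statements hold for every solution.

At time $t_k$, $k\ge0$, follower $i$ adds its own position to its measurement of neighbor $j$ and rounds the sum to the grid. The result is the *reading* $x_{ij}(k)$. Agent $j$ is *slow* for $i$ at round $k\ge1$ if it is read at rounds $k-1$ and $k$, and the two readings differ by at most $v$.

**Lemma 3.1.** *As long as all steps have length at most $2h$, every follower satisfies $\|q_i-r_i\|\le\delta$, $\|\dot q_i-\dot r_i\|\le2\delta/T$ and $\|\dot q_i\|\le\rho/T$. Moreover:*

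- *(R1) During round $k$, $\|q_i(t)-z_i(k)\|\le\max\{\|w_i(k-1)\|,\|w_i(k)\|\}+\delta$.*
- *(R2) Follower $i$ reads $j$ at round $k$ whenever $\|z_i(k)-z_j(k)\|\le R-h$.*
- *(R3) A reading of a follower $j$ equals $z_j(k)$. A reading of the leader is within $\eta\sqrt p\le v/4$ of $z_0(k)$.*

*Proof:* The curve $r_i$ is continuously differentiable, passes through the waypoints, and has the same initial position and velocity as $q_i$. Since $-1/3\le\beta'\le1$ and $|\beta''|\le4$, we have $\|\dot r_i\|\le10h/(3T)$ and $\|\ddot r_i\|\le16h/T^2$. With $\tilde q_i=q_i-r_i$, equation (1) becomes
$$M_i\dot\zeta_i+C_i\zeta_i=u_i+\Delta_i,\qquad \Delta_i=\xi_i-g_i-M_i\big(\ddot r_i-\dot{\tilde q}_i/T\big)-C_i\big(\dot r_i-\tilde q_i/T\big).$$

Consider the maximal initial interval on which $\|\zeta_i\|\le h/(4T)$. There $\|\tilde q_i\|\le h/4$, $\|\dot{\tilde q}_i\|\le h/(2T)$ and $\|\dot q_i\|\le\rho/T$. Hence $\|\Delta_i\|<U$ by (P1) and (2). By (P2), the function $W=\frac12\zeta_i^TM_i\zeta_i$ satisfies
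$$\dot W=\zeta_i^T(u_i+\Delta_i)<0\qquad\text{whenever }\|\zeta_i\|>\varepsilon.$$
Since $W(0)=0$, it follows that $W\le k_M\varepsilon^2/2$, and so $\|\zeta_i\|\le\delta/T<h/(4T)$. The interval therefore does not end, and the tracking bounds follow from $\dot{\tilde q}_i=\zeta_i-\tilde q_i/T$.

The coefficients of the two steps in (4) are nonnegative and sum to $\sigma\le1$, which gives (R1). Since $2\delta<h$, (R2) holds. Before rounding, the reading of a follower is within $2\delta$ of its waypoint, and $2\delta<\eta/2$ if $\eta>0$. The error in a reading of the leader is at most $\delta+\eta\sqrt p/2\le\eta\sqrt p$. This gives (R3). ∎

In particular, successive readings of the leader differ by at most $v$. For all agents,
$$\|z_i(0)-q_i(0)\|\le v/2,\qquad \|q_i(t)-q_i(0)\|\le v\quad\text{for }t\in[0,T]. \tag{6}$$
The safety claims below are immediate from (6) on $[0,T]$, so the proofs consider only rounds $k\ge0$.

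To describe velocity matching, let
$$\omega(t)=\max\{\|\dot q_0(t')-\dot q_0(t)\|:\ t'\ge0,\ |t'-t|\le2T\}.$$

**Lemma 3.2.** *Suppose that all steps have length at most $2h$. Let $0\le\ell_i\le k^*$ be integers, and suppose that $z_i(k)-z_0(k-\ell_i)$ stays within $\eta\sqrt p$ of a constant vector for $k\ge k^*$. Then, for $t\ge t_{k^*+1}$,*
$$\|\dot q_i(t)-\dot q_0(t-\ell_iT)\|\le2\,\omega(t-\ell_iT)+4\sqrt p\,\eta/T. \tag{7}$$

*Proof:* Let $t$ lie in round $k>k^*$. Both $w_i(k)/T$ and $w_i(k-1)/T$ are within $\omega(t-\ell_iT)+2\sqrt p\,\eta/T$ of $\dot q_0(t-\ell_iT)$. By (4), $\dot r_i$ is an affine combination of these two vectors, and the absolute values of its coefficients sum to at most $5/3$. Adding the tracking error $2\delta/T$ gives (7). ∎

*Remark.* If $\|\ddot q_0\|\le\alpha$, then $\omega\le2\alpha T$. If $\eta=0$, then (7) gives $\|\dot q_i-\dot q_0\|\to0$ whenever $\dot q_0$ converges or $\ddot q_0\to0$. If in addition $\dot q_0$ is eventually constant, the matching is exact after a finite time.

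### 3.2 Flocking when the initial graph has no long detours

Fix $K\ge1$, and set $s=h/K$ and $v=s/2$.

**Algorithm 1.** Let $\mathcal N_i$ be the set of agents that follower $i$ reads within $R-\rho/2$ of $z_i(0)$ at round $0$. The follower takes the step $w_i(k)=-se_1$ until the first round at which some $a\in\mathcal N_i$ is slow. It chooses one such $a$ as its parent, and from that round on it uses $w_i(k)=x_{ia}(k)-x_{ia}(k-1)$.

*Remark.* The common drift is faster than the leader. A slow neighbor is therefore one that already carries the leader's motion, and no message is needed to announce this.

**Theorem 3.3.** *Let Assumptions 2.1 and 2.2 hold with (2) and (3), so that $V=\rho/(64KT)$. Suppose that $\operatorname{dist}(i,j)\le K\|q_i(0)-q_j(0)\|/\rho$ for all $i,j$. Under (4), (5) and Algorithm 1,*
$$\|(q_i-q_j)(t)-(q_i-q_j)(0)\|\le\tfrac38\min\{\|q_i(0)-q_j(0)\|,\ \rho\operatorname{dist}(i,j)\} \tag{8}$$
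*for all $t\ge0$. Hence all distances stay at least $5\rho/8$, and no edge of $G_\rho$ is lost. Also, (7) holds for $t\ge(D+2)T$ with some $\ell_i\le D$.*

*Proof:* Put $\ell_0=0$, and let $\ell_i$ be the length of a shortest path from the leader to $i$ along the arcs $a\to i$, $a\in\mathcal N_i$. By (6), $\mathcal N_i$ contains the $G_\rho$-neighbors of $i$. Hence $|\ell_i-\ell_j|\le\operatorname{dist}(i,j)$.

Define $\Gamma(m)=z_0(m)-z_0(0)$ for $m\ge0$ and $\Gamma(m)=-mse_1$ for $m\le0$. The increments of $\Gamma$ have length at most $s$. We show by induction on the round that $i$ chooses its parent at round $\ell_i$, and that
$$\|z_i(k)-z_i(0)-\Gamma(k-\ell_i)+\Gamma(-\ell_i)\|\le v/2. \tag{9}$$

Every $a\in\mathcal N_i$ has $\ell_a\ge\ell_i-1$, so it drifts together with $i$ through round $\ell_i-2$. It is thus read through round $\ell_i$ and is not slow earlier. It is slow at round $\ell_i$ exactly when $\ell_a=\ell_i-1$. From then on, $i$ repeats, with lag $\ell_i$, the differences of one follower's readings of the leader. These telescope, and (R3) gives (9).

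By (9), $z_i-z_j$ differs from its value at round $0$ by at most $2s|\ell_i-\ell_j|+v$. In particular, a follower stays within $R-h$ of its parent and keeps reading it. This closes the induction.

By (R1) and (6), the left side of (8) is at most
$$2s\operatorname{dist}(i,j)+2s+2v+2\delta\le6s\operatorname{dist}(i,j)\qquad(i\ne j).$$
Since $6s=3\rho/(8K)$, this proves (8). Lemma 3.2 with $k^*=\ell_i$ gives the last claim. ∎

### 3.3 Flocking from an arbitrary connected configuration

If the graph has long detours, agents with very different lags can meet, and Algorithm 1 can fail (Example 4.2). We now arrange the followers in horizontal layers below the leader, with the same lag throughout each layer. A follower keeps drifting until it finds a free place in a layer.

Set
$$N=8\lceil4R/\rho\rceil,\qquad s=h/N,\qquad v=h/N^2. \tag{10}$$
We will repeatedly use
$$N\ge64,\qquad R\ge32h,\qquad 2R\le Nh\le9R/4,\qquad Ns=h,\qquad Nv=s.$$
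Note that $h$ and $h/8$ are integer multiples of $s$.

The *nominal point* of agent $i$ is $y_i(k)=z_i(0)-kse_1$. By (6), for $i\ne j$,
$$\|y_i(k)-y_j(k)\|\ge16h-v,\qquad\text{and}\qquad\|y_i(k)-y_j(k)\|\le R-16h+v\ \text{ on edges of }G_\rho. \tag{11}$$
A follower is *drifting* at rounds $k<k_i$ and *attached* at rounds $k\ge k_i$. The algorithm determines $k_i$, which is infinite if the follower never attaches. For the leader we put $k_0=0$.

**Algorithm 2.** At round $k\ge0$, a drifting follower $i$ tests two conditions.

- (A1) No slow agent is read within $4h$ of $y_i(k)$.
- (A2) Some agent $a$ was slow at all rounds $k-N+1,\dots,k$, and $x_{ia}(k)$ is within $R-7h$ of $y_i(k)$ and not lower than $y_i(k)$.

*Attachment.* If both hold, the follower chooses such an $a$ as its parent and sets $k_i=k+1$. Let $m$ be the least positive integer with
$$e_1^Tx_{ia}(k+1-m)-mh\le e_1^Ty_i(k)-s.$$
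Let $c_i$ have height $-mh$ and agree with $y_i(k)-x_{ia}(k+1-m)$ in its other coordinates. All later waypoints are
$$z_i(\kappa)=x_{ia}(\kappa-m)+c_i,\qquad\kappa\ge k_i. \tag{12}$$

*Drift.* Otherwise $z_i(k+1)=y_i(k+1)+o_i(k+1)$, where $o_i(0)=0$. Call round $k$ *clear* if no slow agent is read within $2h/5$ of $y_i(k)$. The offset is updated as follows.

- If round $k$ is clear, then $o_i(k+1)=0$.
- If round $k-1$ was clear and round $k$ is not, take a slow agent $a$ read within $2h/5$ of $y_i(k)$. Set $o_i(k+1)=(h/8)e_2$ if $|e_2^T(y_i(k)-x_{ia}(k))|\le h/16$, and $o_i(k+1)=0$ otherwise.
- If neither round is clear, then $o_i(k+1)=o_i(k)$.

*Remark.* Rule (12) adds one round of lag for each drop of $h$, whichever parent is chosen. The offset is a sidestep by which a drifting follower passes an attached agent. Only the readings of the last $N+1$ rounds are needed.

**Theorem 3.4.** *Let Assumptions 2.1 and 2.2 hold with (2), (3) and (10), so that*
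$$V=\frac{\rho}{32N^2T}.$$
*Then, for every $n$, the control (4), (5) with Algorithm 2 has the following properties.*

1. *$\|q_i(t)-q_j(t)\|\ge\rho/400$ for all $i\ne j$ and $t\ge0$.*
2. *The proximity graph is connected for all $t\ge0$.*
3. *$\|q_i(t)-q_0(t)\|\le2NRD$ for all $i$ and $t\ge0$.*
4. *For each follower, (7) holds for $t\ge N^3DT$ with some $\ell_i\le N^3D/2$.*

The proof uses three lemmas.

**Lemma 3.5.** *Algorithm 2 is well defined, its waypoints lie on the grid, and the following hold.*

*(a) All steps have length at most $1.15h$, and $\|w_i(k)\|\le v$ for $k\ge k_i$. An agent $a$ read at rounds $k-1$ and $k$ is slow if and only if $k>k_a$.*

*(b) For $k\le k_i$, the waypoint $z_i(k)$ is within $h+v$ of $y_i(k)$, and $q_i$ is within $2.2h$ of $y_i(k)$ during round $k$. During round $k_i$, a follower is also within $2.2h$ of $y_i(k_i-1)$.*

*(c) The waypoints of an attached follower and of its parent are within $R-5h$ of each other.*

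*(d) Each attached agent has an integer level $\ell_i\in[0,k_i]$ and a constant vector $b_i$ of height $-\ell_ih$ such that*
$$\|z_i(k)-z_0(k-\ell_i)-b_i\|\le\eta\sqrt p\le v/4,\qquad k\ge k_i. \tag{13}$$

*Proof:* We use induction on the round, so Lemma 3.1 applies to the past. Suppose that $i$ passes both tests at round $k$, with parent $a$. By (A2) and (a), $k_a\le k-N$. Put $\phi(m)=e_1^Tx_{ia}(k+1-m)-mh$ for $1\le m\le N$. Successive values of $\phi$ decrease by an amount in $[h-v,h+v]$. Also,
$$\phi(1)\ge e_1^Ty_i(k)-h,\qquad \phi(N)\le e_1^Ty_i(k)+R-N(h-v)\le e_1^Ty_i(k)-s.$$
Hence the chosen $m$ is at most $N$, and
$$z_i(k+1)=y_i(k)-\theta e_1,\qquad s\le\theta\le h+s+v. \tag{14}$$

Every step of a follower before round $k_i$ thus lowers it by at least $s>v$ and has length at most $h+s+v+h/8\le1.15h$. Later steps are differences of readings of an attached agent, so they have length at most $v$. This gives (a). Part (b) follows from (14) and (R1).

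Next, $\|c_i\|\le\theta+(R-7h)+mv$. For $\kappa\ge k_i$,
$$\|z_i(\kappa)-z_a(\kappa)\|\le\|c_i\|+mv+v/4\le R-6h+3s+2v\le R-5h.$$
This gives (c). By (R2), the readings required in (12) are always available. All quantities added to form a waypoint lie on the grid.

For (d), take $\ell_0=0$, $b_0=0$, $\ell_i=\ell_a+m$ and $b_i=b_a+c_i$. Then $\ell_i\le k_a+N\le k_i$. Readings of followers are exact, so the only error in (13) comes from one reading of the leader. ∎

**Lemma 3.6.** *(a) If $k=k_i-1$ for a follower $i$, then $\|y_i(k)-z_j(k)\|\ge4h-v$ for all $j\ne i$.*

*(b) If $i\ne j$ are both attached at round $k$, then $\|z_i(k)-z_j(k)\|\ge h-v$.*

*Proof:* (a) If $k_j\ge k$, then (11) and Lemma 3.5(b) give the lower bound $15h-2v$. If $k_j<k$ and the claim failed, $j$ would be read at rounds $k-1$ and $k$ and would be slow. This contradicts (A1).

(b) If $\ell_i\ne\ell_j$, then (13) shows that the heights differ by at least
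$$|\ell_i-\ell_j|(h-v/2)-v/2\ge h-v.$$
Suppose that $\ell_i=\ell_j$ and $k_j\le k_i$. The distance at round $k_i$ is at least $2h$. This follows from (a) and (14) if $k_j<k_i$, and from (11) and Lemma 3.5(b) if $k_j=k_i$. By (13), the distance later changes by at most $v$. ∎

Call a round $k<k_i$ *blocked* for $i$ if some agent attached at round $k$ has its waypoint within $4h+v$ of $y_i(k)$. The next lemma shows that a drifting follower does not lose contact with the attached agents once it has gained it.

**Lemma 3.7.** *Let $k'<k_i$, let $a$ be attached at round $k'$, and suppose that*
$$\|y_i(k')-z_a(k')\|\le R-11h. \tag{15}$$
*There is a $k''\in(k',k'+N^2]$ such that $\|y_i(k)-z_a(k)\|\le R-8h$ for $k'\le k\le k''$, and either $k_i\le k''+1$ or $k''$ is blocked for $i$. Consequently, at every round $k\in[k',k_i)$, the point $y_i(k)$ is within $R-8h$ of the waypoint of an attached agent.*

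*Proof:* Put $d(k)=y_i(k)-z_a(k)$. Let $k''$ be the first round $k\ge k'+N$ with $e_1^Td(k)\le-v$. The height of $d$ drops by at least $s-v$ in each round, and $N^2(s-v)=(N-1)h\ge R+v$. Hence $k''\le k'+N^2$.

On $[k',k'']$, the vector $d(k)$ is therefore within $N^2v=h$ of $\bar d(k)=d(k')-(k-k')se_1$. We claim that $\|\bar d(k)\|\le\|d(k')\|+2h$ there. For $k\le k'+N$ this holds because $Ns=h$. For larger $k$ we have $e_1^Td(k-1)>-v$, so
$$-2h\le e_1^T\bar d(k)\le e_1^Td(k').$$
The other coordinates of $\bar d$ are constant, and the claim follows. Thus $\|d(k)\|\le R-8h$ on $[k',k'']$.

Suppose that $k_i>k''+1$. Then $i$ reads $a$ at all these rounds, and $a$ satisfies (A2) at round $k''$. So (A1) fails, and $k''$ is blocked. A blocked round again satisfies (15), since $4h+v\le R-11h$. Repeating the argument proves the last assertion. ∎

*Proof of Theorem 3.4:* Let $\mu_i$ be the first round $k$ at which $y_i(k)$ is within $4h+v$ of the waypoint of an attached agent, possibly $i$ itself. Then $\mu_0=0$, and $\mu_i\le k_i$ by Lemma 3.5(b).

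Let follower $j$ be a $G_\rho$-neighbor of $i$, and let $\mu_i$ be finite. By (11), either $k_j\le\mu_i$, or $j$ satisfies (15) at round $\mu_i$. In both cases, using Lemma 3.7 in the second, $\mu_j\le\mu_i+N^2+1$. Hence
$$\mu_j\le D(N^2+1)\qquad\text{for all }j. \tag{16}$$

*Connectivity.* Fix a round $k$, and join two agents if their waypoints are within $R-5h$. Attached agents are joined to the leader through their parents.

For a drifting follower, take a path to the leader in $G_\rho$. Let $i$ be the first attached agent on it, and let $j$ be the preceding agent. Successive drifting agents on the path are joined, by (11). Since $\mu_i\le k_i\le k<k_j$, agent $j$ satisfies (15) at round $\mu_i$. Lemma 3.7 then joins $j$ to an attached agent at round $k$.

The resulting graph is connected. By (R1), each of its edges has physical length at most $R-5h+2(1.15h+\delta)<R$ throughout the round. This proves part 2.

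*Attachment time.* Let $H_i=e_1^Tz_i(0)-\min_je_1^Tz_j(0)$, so that $0\le H_i\le2DR$. We prove, by induction in increasing order of $H_i$, that
$$k_i\le D(N^2+1)+\frac{N^2H_i}{3h}. \tag{17}$$
If $i$ has no blocked round, then $k_i=\mu_i$ and (16) applies.

Otherwise, let an attached agent $a$ block $i$ at round $k$, and put $\nu=k-k_a$. By Lemma 3.5, $z_a(k)$ is within $h+v+\nu v$ of $y_a(k_a)$. Also $y_i(k)-y_a(k_a)=z_i(0)-z_a(0)-\nu se_1$. Therefore
$$\|z_i(0)-z_a(0)-\nu se_1\|\le5h+2v+\nu v.$$
With (11), this gives $\nu(s+v)\ge11h-3v$, and so $\nu s\ge10h$. Taking heights,
$$H_i-H_a\ge\nu(s-v)-5h-2v\ge0.4\,\nu s\ge4h.$$
Thus (17) holds for $a$, and $k\le k_a+2.5N(H_i-H_a)/h$. In particular, $i$ has a last blocked round. Take $k$ to be that round. Lemma 3.7 gives $k_i\le k+N^2+1$, and hence
$$k_i\le k_a+\Big(2.5N+\frac{N^2+1}4\Big)\frac{H_i-H_a}h\le k_a+\frac{N^2(H_i-H_a)}{3h}.$$
This proves (17). Since $2R\le Nh$, we obtain $k_i\le N^3D/2$. Part 4 now follows from (13) and Lemma 3.2.

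*Cohesion.* For $k\le k_i$ we have $\|z_i(k)-z_0(k)\|\le DR+k(s+v/2)+h+v$. By (13), the vector $z_i-z_0$ later changes by at most $\ell_iv+v/2$. With (R1), at all times
$$\|q_i-q_0\|\le DR+4h+k_i(s+2v)\le DR+4h+0.52N^2hD\le2NRD.$$
This proves part 3.

*Collision avoidance.* Fix a round $k$, and call agent $j$ *settled* if $k>k_j$. A settled agent stays within $2v$ of $z_j(k)$ during the round. Three cases are immediate.

- Two unsettled agents are at least $16h-v-4.4h$ apart, by (11) and Lemma 3.5(b).
- Two settled agents are at least $h-5v$ apart, by Lemma 3.6(b).
- Let $a$ be settled and $k\in\{k_i-1,k_i\}$. Then $q_a$ is within $3v$ of $z_a(k_i-1)$, and $q_i$ is within $2.2h$ of $y_i(k_i-1)$. By Lemma 3.6(a), they are more than $h$ apart.

It remains to consider a settled $a$ and a follower $i$ with $k\le k_i-2$. Put $d(\kappa)=y_i(\kappa)-z_a(\kappa)$. During round $k$, $q_i$ is within $h/4+s+\delta\le0.27h$ of $y_i(k)$. If $\|d(k)\|\ge h/3$, the two agents are at least $0.06h$ apart. Assume therefore that $\|d(k)\|<h/3$.

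Observe that if $\kappa\le k$ and $\|d(\kappa)\|\le h$, then $\kappa>k_a$, by (11) and Lemma 3.5(b). In that case $a$ is slow for $i$ at round $\kappa$, and $\|d(\kappa)-d(\kappa-1)\|\le s+v$.

Let $k'$ be least such that $a$ is read within $2h/5$ of $y_i(\kappa)$ for every $\kappa\in[k',k]$. By the observation, $k'\ge1$, none of these rounds is clear, and
$$2h/5-v/4<\|d(k'-1)\|\le2h/5+s+5v/4.$$
Any other slow agent read within $2h/5$ of the nominal point at round $k'-1$ or $k'$ would be within $4h/5+s+2v<h-v$ of $a$. This contradicts Lemma 3.6(b). So round $k'-1$ is clear, and the offset is chosen at round $k'$ with respect to $a$. It follows that $o_i(k'+1)=\dots=o_i(k+1)=:o$, and
$$|e_2^T(y_i(k)+o-x_{ia}(k'))|\ge h/16. \tag{18}$$

The vector $d$ moves by at most $s+v$ per round, and its height drops by at least $s-v$. Hence
$$(k-k'+1)(s+v)\ge h/15-v/4,\qquad (k-k')(s-v)\le0.74h.$$
Since $N\ge64$, these give $2\le k-k'\le N-3$.

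By the lower bound, $w_i(k-1)$ and $w_i(k)$ are parallel to $e_1$. So $e_2^Tr_i=e_2^T(y_i(k)+o)$ throughout round $k$. By the upper bound, $q_a$ stays within $v/4+(N-3)v+2v\le s$ of $x_{ia}(k')$ during that round. Then (18) gives
$$\|q_i-q_a\|\ge h/16-s-\delta\ge h/25=\rho/400.$$
This proves part 1. ∎

*Remark.* By part 1, a follower has at most $(1+800R/\rho)^p$ neighbors. Its memory and its work per round are therefore independent of $n$.

*Remark.* Theorem 3.4 does not subsume [6]. There, all initial links are kept, initial velocities are arbitrary, and a persistently accelerating leader is matched exactly, by means of continuous sensing and inputs with no prescribed bound. Algorithm 2 maintains connectivity but may replace links. Theorem 3.8 shows that the other two differences cannot be avoided in the present setting.

### 3.4 Limits for all algorithms

Consider point masses $\ddot q_i=u_i$ with $\|u_i\|\le U$, initially at rest. A *sampled algorithm* is any deterministic rule in which a follower's input depends on its own past and on the exact positions of its neighbors at past multiples of $\tau$. We also allow the followers to know $n$ and all initial positions. At each sampling instant they may send neighboring followers any information that they held before that instant.

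**Theorem 3.8.** *(a) Let $n=1$, with initial distance $R-\rho$. If a sampled algorithm maintains connectivity for every constant leader velocity of norm $V$, then*
$$V<\min\{R/\tau,\ \sqrt{2U\rho}\}.$$

*(b) For every sampled algorithm and every $\alpha>0$, some leader with acceleration at most $\alpha$ and speed at most $\alpha\tau/(2\pi)$ forces $\limsup_{t\to\infty}\|\dot q_1-\dot q_0\|\ge\alpha\tau/(2\pi)$.*

*(c) Let $q_j(0)=j(R-\rho)e_1$ for $0\le j\le n$, so that $D=n$. Suppose that a sampled algorithm keeps all speeds at most $S$, where $S\ge V$. At every time*
$$t<\frac{D(R-\rho)-R}{R/\tau+2S},$$
*the velocity error of follower $n$ is at least $V$ for one of the leader velocities $\pm Ve_2$.*

*(d) Consider instead any law, sampled or not, of the form $\ddot q_i=\sum_{j=0}^nf_{ij}$ with $f_{ij}=-f_{ji}$ for followers $i,j$. Assume that $\|f_{i0}\|\le F$, and that $f_{i0}=0$ unless the leader is a neighbor of $i$. Suppose that the agents stay at least $r$ apart and within $L$ of a leader with constant velocity of norm $V$. Then*
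$$F\ge\frac{V^2\,n}{4L\,(1+2R/r)^p}.$$

*Proof:* (a) For two opposite leader velocities, the follower has the same position at time $\tau$, while the two leader positions are $2V\tau$ apart. Hence $V\tau<R$. If the leader moves directly away, the distance is at least $R-\rho+Vt-Ut^2/2$. Taking $t=V/U$ gives $V^2<2U\rho$.

(b) The two motions $q_0(t)=q_0(0)\pm\alpha(\tau/2\pi)^2(1-\cos(2\pi t/\tau))e_1$ produce the same samples, and hence the same follower trajectories. Their velocities differ by $\alpha\tau/\pi$ at arbitrarily late times.

(c) Compare the two runs. Call the leader informed from the start. A follower becomes informed at the first sample at which, in either run, it has a previously informed neighbor. Until that time its trajectory is the same in both runs.

By induction on $k$, an agent informed by sample $k$ lies within $(k+1)R+St$ of the origin in both runs at all $t\ge k\tau$. So at time $t$ every informed agent is within $R+(R/\tau+S)t$ of the origin. Follower $n$ is at distance at least $D(R-\rho)-St$. It is therefore uninformed at the stated times, while the two leader velocities differ by $2V$.

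(d) By a volume count, the leader is a neighbor of at most $B=(1+2R/r)^p$ followers. The forces among followers cancel in the sum, so their centroid has acceleration at most $BF/n$. In its direction of motion, the leader is ahead of the centroid by at least $-L+Vt-BFt^2/(2n)$. This cannot exceed $L$. Maximizing over $t$ gives the claim. ∎

*Remark.* For point masses, (2) holds with $T=\tau\lceil\sqrt{2\rho/U}/\tau\rceil$. Theorem 3.4 then admits, for every $n$, a speed
$$V\ge\frac1{64N^2}\min\Big\{\frac\rho\tau,\ \sqrt{U\rho/2}\Big\}.$$
Compare this with part (a). Up to a factor depending only on $R/\rho$, *a flock of any size can be led as fast as a single follower*. Part (b) shows that a term of order $\omega$ is needed in (7). Part (c) shows that a settling time proportional to $D$ is optimal among algorithms with bounded speeds, a class that contains ours by Lemma 3.1.

## 4 Examples

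**Example 4.1 (a compact flock).** Let the agents fill a cube of the lattice $\rho\mathbb Z^p$. Theorem 3.3 applies with $K=\sqrt p$, and $D=O(n^{1/p})$. The flock follows any leader of speed at most $\rho/(64\sqrt p\,T)$, keeps every edge of $G_\rho$, and has radius $O(n^{1/p})$. By Theorem 3.8(d), an action-reaction law with the same speed, separation and radius needs link forces at least of order $n^{1-1/p}$. The potential and alignment terms used in [2–6] have this action-reaction form.

**Example 4.2 (a hairpin).** Take two rows parallel to $e_2$, with one placed $2R$ directly above the other, and join them by a chain at one end. Let the leader rest at the free end of the lower row, and let $\eta=0$. Under Algorithm 1, follower $i$ descends by $s\ell_i$ and stops. For fixed $K$ and long enough rows, the lags of two vertically aligned agents differ by more than $2R/s$, and these agents collide. Algorithm 2 keeps all distances at least $\rho/400$ for rows of any length.

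## 5 Conclusions

We have shown that a single leader can lead an unlimited number of uncertain Lagrange systems with fixed actuators, sampled noisy positions and no communication. Connectivity and a uniform safety distance hold at all times. After a time at most proportional to the initial depth, every follower tracks the leader's velocity with a delay and with an error bound that does not depend on the size of the flock. For point masses and fixed $R/\rho$, the speed and the settling time have the optimal order.

The constants in Theorem 3.4 are not optimized and are too conservative for direct use in design. The algorithms also rely on a common frame and clock. It remains open whether a size-independent speed is possible from every connected configuration when all initial links must be kept.
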